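\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dni}[1]{\lVert #1\rVert}

\begin{document}

\title[Multi-Base Representations: A Short Proof]{Multi-Base Representations of
Integers: A Short Proof of the Asymptotic Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krenn, Ralaivaosaona and Wagner determined asymptotically in how many ways an
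integer can be written in a numeral system with several coprime bases. The
hardest part of their proof is the tail estimate for a saddle-point integral.
We replace it by two short arguments, of which only the first is needed for
three or more bases, and obtain a single formula for any number $m\geq 2$ of
bases. It contains their result for two bases and shows that one term has to
be added to their formula for three or more. The central limit theorems for
the digits follow from the same estimates.
\end{abstract}

\maketitle

\section{Introduction and Background}

In the binary or the decimal system, the positions of the digits are indexed by
the powers of one base, and every positive integer has exactly one expansion. A
\emph{multi-base system} has a position for every product of powers of several
bases, such as $2^\alpha3^\beta$. An integer then usually has many expansions.
The freedom to pick a convenient one is exploited in cryptographic arithmetic,
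see for instance~\cite{DIM}, and one would like to know how much freedom there
is.

This question was answered by Krenn, Ralaivaosaona and Wagner~\cite{KRW}, who
found an asymptotic formula for the number of expansions. The purpose of this
note is to give a simpler proof. We also evaluate Cauchy's integral at a saddle
point, but most of the work that surrounds this step turns out to be avoidable.
\begin{itemize}
\item The tail estimate in~\cite{KRW} is a chain of eight claims. It separates
three ranges of the variable, uses Dirichlet's approximation theorem with a
case distinction on the denominator and a pigeonhole argument, and requires an
exceptional set when there are two bases. Here all ranges are covered at once
by the fact that fractions with coprime denominators can only agree at an
integer (Lemma~\ref{lem:pointwise}). The exceptional set is replaced by an
average over the translates $x+a/p$, where $p$ is one of the bases
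(Lemma~\ref{lem:mean}).
\item The central part of the integral is treated in~\cite{KRW} by a Mellin
analysis of the logarithm of the generating function and of three of its
derivatives. We need one explicit Mellin transform. For the derivatives, orders
of magnitude suffice, because the saddle point is a minimum and need not be
located precisely.
\end{itemize}
Apart from textbook analysis, we use Lyapunov's central limit theorem and, as
in~\cite{KRW}, Baker's bound for linear forms in two logarithms. No result
of~\cite{KRW} is assumed.

Section~\ref{sec:existing} fixes the terminology and describes earlier work,
and Section~\ref{sec:results} states the theorems. The asymptotic formula is
proved in Sections~\ref{sec:gf} to~\ref{sec:number}.
Section~\ref{sec:parameters}, which is not needed for the enumeration, derives
the central limit theorems.

\section{Terminology and Existing Results}\label{sec:existing}

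Fix integers $d\geq2$ and $m\geq2$ and pairwise coprime \emph{bases}
$1<p_1<\dots<p_m$, and put
\[
\Se=\{p_1^{\alpha_1}\cdots p_m^{\alpha_m}:\alpha_1,\dots,\alpha_m\in\Z_{\geq0}\}.
\]
A \emph{multi-base representation} of $n$ is a family of \emph{digits}
$a_h\in\{0,1,\dots,d-1\}$ with
\begin{equation}\label{eq:rep}
n=\sum_{h\in\Se}a_hh.
\end{equation}
We write $P(n)$ for the number of such families.

Even the positivity of $P(n)$ for large $n$ is not obvious when $d<p_1$. It is
a theorem of Birch~\cite{Birch}; see Cassels~\cite{Cassels} and Bergelson and
Simmons~\cite{BS} for generalisations, and Fang and Chen~\cite{FC} for a
quantitative form. If $m=2$ and $d$ is one of the bases, then $P(n)$ counts the
partitions of $n$ into powers of the other base. This case was studied by
Mahler~\cite{Mahler}, de~Bruijn~\cite{deBruijn} and
Pennington~\cite{Pennington}. For the general case, the only earlier proof
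that we know of is the one in~\cite{KRW}.

Several of our ingredients are borrowed. From~\cite{KRW} we take the
combination of the Mellin transform with Baker's theorem, the reduction of the
tails to a sum of squared distances to the nearest integer (a device that goes
back to Roth and Szekeres~\cite{RS}), and the idea of magnifying such a
distance by powers of a base. Reading the saddle-point method as a local limit
theorem for independent variables is Khintchine's method, see
\cite{Fristedt,GSE}. The form used here, a central limit theorem followed by
dominated convergence, is that of B\'aez-Duarte~\cite{BD} and of Candelpergher
and Miniconi~\cite{CM}. Integrating a lacunary product one factor at a time is
a familiar technique for sums of digits, see Fouvry and Mauduit~\cite{FM}. Our
main contribution is the way coprimality is used in the proofs of
Lemmas~\ref{lem:pointwise} and~\ref{lem:mean}.

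\section{Main Results}\label{sec:results}

All constants may depend on $d$ and the bases. We write $A\ll B$ for
$A=\Oh(B)$, and $A\asymp B$ if $A\ll B\ll A$. Let
\[
\kappa=\frac{\log d}{m!\,\log p_1\cdots\log p_m},\qquad
\beta=\frac12\log\frac{p_1\cdots p_m}{d}.
\]

\begin{thm}\label{thm:general}
Let $m\geq3$. As $n\to\infty$,
\begin{align*}
\log P(n)={}&C_0(\log n)^m+C_1(\log n)^{m-1}\log\log n+C_2(\log n)^{m-1}\\
&+C_3(\log n)^{m-2}(\log\log n)^2+\Oh\bigl((\log n)^{m-2}\log\log n\bigr),
\end{align*}
where
\[
C_0=\kappa,\quad C_1=-m(m-1)\kappa,\quad
C_2=\kappa m\bigl(1+\beta-\log(\kappa m)\bigr),\quad
C_3=\tfrac12m(m-1)^3\kappa.
\]
\end{thm}

The constants $C_0$, $C_1$, $C_2$ and the error term are those of
\cite[Theorem~1]{KRW}, but the term with $C_3$ is absent there (we refer to the
arXiv version). Since this term exceeds the error, the formula printed
in~\cite{KRW} is not correct as it stands. The cause is a slip in the last step
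of that proof, where the quadratic term of a binomial expansion is dropped. The
next result is \cite[Theorem~2]{KRW} without any change.

\begin{thm}\label{thm:two}
Let $m=2$. For all sufficiently large $n$,
\[
P(n)=K(n)(\log n)^{K_0}n^{K_1}\exp\Bigl(\kappa\log^2\frac{n}{\log n}\Bigr),
\]
where $K(n)$ lies between two positive constants and
\[
K_0=\tfrac12+2\kappa\bigl(\log(2\kappa)-\beta\bigr),\qquad
K_1=2\kappa\bigl(1+\beta-\log(2\kappa)\bigr)-1.
\]
\end{thm}

The three central limit theorems of~\cite{KRW} can be stated as one.

\begin{thm}\label{thm:clt}
Let $w$ be a fixed non-constant real function on $\{0,\dots,d-1\}$, with mean
$\bar w$ and variance $v$ under the uniform distribution. For a uniformly
random representation~\eqref{eq:rep}, the sum $\sum_{h\in\Se,\,h\leq n}w(a_h)$
is asymptotically Gaussian. Its mean and its variance are
\[
\frac{\kappa\bar w}{\log d}(\log n)^m\qquad\text{and}\qquad
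\frac{\kappa v}{\log d}(\log n)^m,
\]
each up to an error $\Oh((\log n)^{m-1}\log\log n)$.
\end{thm}

For the sum of digits, the Hamming weight and the number of occurrences of a
given digit, the pair $(\bar w,v)$ is $(\frac{d-1}2,\frac{d^2-1}{12})$,
$(\frac{d-1}d,\frac{d-1}{d^2})$ and $(\frac1d,\frac{d-1}{d^2})$, respectively.
This gives \cite[Theorems~3--5]{KRW}, with the convention that zeros are
counted at the positions $h\leq n$.

\section{The Generating Function}\label{sec:gf}

For $r>0$, let
\[
f(r)=\log\sum_{n\geq0}P(n)e^{-nr}
=\sum_{h\in\Se}\log\frac{1-e^{-dhr}}{1-e^{-hr}}.
\]
Throughout, $L=\log(1/r)$, and $\dni{x}$ is the distance from $x$ to $\Z$. A
rough count will be enough for the derivatives of $f$.

\begin{lem}\label{lem:count}
For fixed $k\geq1$, we have $\sum_{h\in\Se}(hr)^ke^{-hr}\asymp L^{m-1}$ as
$r\to0^+$.
\end{lem}

\begin{proof}
For $x\geq1$ there are $\asymp(1+\log x)^{m-1}$ products $g\leq x$ of powers of
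$p_2,\dots,p_m$. Each has exactly one multiple $gp_1^\alpha$ in $(x/p_1,x]$,
and these are all the elements of $\Se$ in that interval. The choice $x=1/r$
gives the lower bound. Summation over $x=p_1^j/r$ gives the upper bound, as
\[
\sum_{j\in\Z}(L+|j|)^{m-1}p_1^{jk}\exp(-p_1^{j-1})\ll L^{m-1}.\qedhere
\]
\end{proof}

For $f$ itself we use the following case of Baker's theorem
\cite[Theorem~3.1]{Baker}: if $p,q>1$ are coprime integers, there is a constant
$B$ such that
\begin{equation}\label{eq:baker}
\dni{k\log q/\log p}\gg|k|^{-B}\qquad\text{for all integers $k\neq0$.}
\end{equation}

\begin{lem}\label{lem:mellin}
We have $f(r)=\kappa(L+\beta)^m+\Oh(L^{m-2})$ as $r\to0^+$.
\end{lem}

\begin{proof}
The Mellin transform of $-\log(1-e^{-x})=\sum_{k\geq1}e^{-kx}/k$ is
$\Gamma(s)\zeta(s+1)$ for $\Re s>0$. Hence
\[
f(r)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}M(s)r^{-s}\,ds,\qquad
M(s)=\frac{\Gamma(s)\zeta(s+1)(1-d^{-s})}{\prod_{j=1}^m(1-p_j^{-s})}.
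\]
In the strip $-\frac12\leq\Re s\leq1$, the numerator decays exponentially as
$|\Im s|\to\infty$. We move the line to $\Re s=-\frac12$, along horizontal
segments that keep a fixed distance from the $m$ progressions
$(2\pi i/\log p_j)\Z$. The new integral is $\Oh(r^{1/2})$.

At $s=2\pi ik/\log p_j$ with $k\neq0$, the $j$th factor of the denominator has
a simple zero, and the others have modulus $\gg|k|^{-B}$ by~\eqref{eq:baker}.
The residues at these points are therefore absolutely summable, and they
contribute $\Oh(1)$. Near $s=0$ we have $s^2\Gamma(s)\zeta(s+1)=1+\Oh(s^2)$ and
$1-x^{-s}=x^{-s/2}(s\log x)(1+\Oh(s^2))$ for fixed $x>1$. Thus
\[
M(s)r^{-s}=m!\,\kappa\,s^{-m-1}e^{(L+\beta)s}\bigl(1+\Oh(s^2)\bigr),
\]
where the last factor does not depend on $r$. The residue at $0$ is
$\kappa(L+\beta)^m+\Oh(L^{m-2})$.
\end{proof}

\section{Estimating the Tails}\label{sec:tails}

Let $0<r<\frac12$. The saddle-point integral will be controlled by
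\[
\Sigma(y)=\sum_{h\in\Se,\ h\leq1/r}\dni{hy}^2.
\]
We prove one pointwise bound and one bound on average.

\begin{lem}\label{lem:pointwise}
For $|y|\leq\frac12$, we have $\Sigma(y)\gg L^{m-1}\min(1,y^2/r^2)$.
\end{lem}

\begin{proof}
Let $k$ be the largest integer with $Q=(p_1\cdots p_m)^k\leq1/r$, so that
$k+1\gg L$. Put $Q_i=Q/p_i^k$ and $\eta=\min(|y|,r/2)$. Then
\begin{equation}\label{eq:far}
\dist(y,Q_i^{-1}\Z)\geq\eta\qquad\text{for some $i$.}
\end{equation}
Otherwise there are points $x_i\in Q_i^{-1}\Z$ with $|y-x_i|<\eta$ for all $i$.
They lie in $Q^{-1}\Z$ and differ by less than $r\leq1/Q$, so they coincide.
Their common value is an integer because $\gcd(Q_1,\dots,Q_m)=1$, and this
contradicts $\dni{y}=|y|\geq\eta$.

Fix $i$ as in~\eqref{eq:far} and write $p=p_i$. Each of the $(k+1)^{m-1}$
divisors $g\in\Se$ of $Q_i$ satisfies $\dni{gy}\geq g\eta$, since
$g^{-1}\Z\subseteq Q_i^{-1}\Z$. Let $h$ be the first of the numbers
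$g,gp,gp^2,\dots$ for which
\[
\dni{hy}>\frac1{2p}\qquad\text{or}\qquad h>\frac1{pr}.
\]
Then $h\leq1/r$. As $\dni{px}=p\dni{x}$ whenever $\dni{x}\leq1/(2p)$, we also
have $\dni{hy}=(h/g)\dni{gy}\geq h\eta$. So $\dni{hy}\geq\eta/(pr)$ in both
cases. Different $g$ lead to different $h$, whence
$\Sigma(y)\geq(k+1)^{m-1}\eta^2/(pr)^2$.
\end{proof}

\begin{lem}\label{lem:mean}
For fixed $c>0$, we have $\int_0^1e^{-c\Sigma(y)}\,dy\ll r$.
\end{lem}

\begin{proof}
Write $p=p_1$, $q=p_2$ and $J=\lfloor L/\log p\rfloor$. We have
\[
\Sigma(y)\geq\sum_{j=0}^{J-1}W_j(p^jy),\qquad\text{where}\quad
W_j(x)=\sum_{k\geq0,\ p^jq^k\leq1/r}\dni{q^kx}^2
\]
has $R_j\geq(J-j)\log p/\log q$ terms. If $x'$ and $x''$ are two of the $p$
points $x+a/p$ with $0\leq a<p$, then
$\dni{q^kx'}+\dni{q^kx''}\geq\dni{q^k(x'-x'')}\geq1/p$ by coprimality, so
$W_j(x')+W_j(x'')\geq R_j/(2p^2)$. Hence $W_j\geq R_j/(4p^2)$ at all these
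points with at most one exception. For every continuous $G\geq0$ of period $1$,
averaging over the substitutions $x\mapsto x+a/p$ now yields
\[
\int_0^1e^{-cW_j(x)}G(px)\,dx\leq
\frac{1+pe^{-cR_j/(4p^2)}}{p}\int_0^1G(x)\,dx.
\]
Applying this for $j=0,1,\dots,J-1$ in turn, we obtain
\[
\int_0^1e^{-c\Sigma(y)}\,dy\leq
p^{-J}\prod_{j=0}^{J-1}\bigl(1+pe^{-cR_j/(4p^2)}\bigr).
\]
Here $p^{-J}<pr$, and the product is bounded because $R_j\gg J-j$.
\end{proof}

It follows that for every $c>0$ there is a $\delta>0$ with
\begin{equation}\label{eq:tail}
\int_{r\leq|y|\leq1/2}e^{-c\Sigma(y)}\,dy\ll r^{1+\delta}.
\end{equation}
Indeed, the integrand is at most $r^\delta e^{-c\Sigma(y)/2}$ by
Lemma~\ref{lem:pointwise}, and Lemma~\ref{lem:mean} applies. If $m\geq3$, then
Lemma~\ref{lem:pointwise} already makes the integrand $\Oh(r^2)$, and
Lemma~\ref{lem:mean} can be skipped.

\section{Application of the Saddle-Point Method}\label{sec:saddle}

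For $r>0$, let $\xi_h$ ($h\in\Se$) be independent random digits in
$\{0,\dots,d-1\}$, with $\Prob(\xi_h=a)$ proportional to $e^{-ahr}$, and let
$X=\sum_hh\xi_h$. Every representation of $n$ has probability $e^{-nr-f(r)}$, so
\begin{equation}\label{eq:identity}
P(n)=e^{nr+f(r)}\,\Prob(X=n).
\end{equation}
The bounds
\begin{equation}\label{eq:digits}
\Prob(\xi_h=0)\geq1/d,\qquad\Prob(\xi_h=1)\geq e^{-hr}/d,\qquad
\Prob(\xi_h\neq0)\leq de^{-hr}
\end{equation}
show that $\E\xi_h\asymp\Var\xi_h\asymp e^{-hr}$ and
$\E|\xi_h-\E\xi_h|^3\ll e^{-hr}$.

We have $-f'(r)=\E X$ and $f''(r)=\Var X>0$, and $\E X$ decreases from $\infty$
to $0$ as $r$ runs through $(0,\infty)$. From now on, $r$ is the solution of
$\E X=n$. Equivalently, \emph{$r$ minimises $nt+f(t)$ over $t>0$}. As
$n\to\infty$ we have $r\to0$, and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:orders}
n\asymp L^{m-1}/r,\qquad\sigma^2:=\Var X\asymp L^{m-1}/r^2.
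\end{equation}

Write $\ee(x)=e^{2\pi ix}$. We use Lyapunov's theorem
\cite[Theorem~27.3]{Billingsley} in the following form. Suppose that $Z_n$ is a
sum of independent centred random variables, that $\Var Z_n\to V$, and that the
sum of the third absolute moments of the summands tends to $0$. Then
$\E\,\ee(Z_n)\to e^{-2\pi^2V}$. Countably many summands are allowed, since a
tail of variance $o(1)$ can be discarded.

\begin{lem}\label{lem:local}
As $n\to\infty$, we have $\Prob(X=n)\sim1/(\sigma\sqrt{2\pi})$.
\end{lem}

\begin{proof}
Let $h\leq1/r$ and let $\psi$ be a real function of a digit. Then
$|\E\,\ee(\psi(\xi_h))|^2$ is the mean of $\cos2\pi(\psi(a)-\psi(b))$ over two
independent copies $a,b$ of $\xi_h$. We use $\cos2\pi x\leq1-8\dni{x}^2$ if
$\{a,b\}=\{0,1\}$ and the bound $1$ otherwise. By~\eqref{eq:digits},
\begin{equation}\label{eq:factor}
|\E\,\ee(\psi(\xi_h))|\leq\exp\bigl(-c\dni{\psi(1)-\psi(0)}^2\bigr),\qquad
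c=8/(ed^2).
\end{equation}
In particular $|\E\,\ee(yX)|\leq e^{-c\Sigma(y)}$. With $Y=(X-n)/\sigma$ and
$t=\sigma y$, Fourier inversion reads
\[
\sigma\,\Prob(X=n)=\int_{-\sigma/2}^{\sigma/2}\E\,\ee(tY)\,dt.
\]
Note that $\sigma r\asymp L^{(m-1)/2}\to\infty$. By~\eqref{eq:tail}, the range
$|t|\geq\sigma r$ contributes $\Oh(\sigma r^{1+\delta})=o(1)$. For
$|t|\leq\sigma r$, Lemma~\ref{lem:pointwise} gives $\Sigma(t/\sigma)\gg t^2$,
so the integrand is dominated by a fixed Gaussian function. It tends to
$e^{-2\pi^2t^2}$ for each $t$ by Lyapunov's theorem, because
\begin{equation}\label{eq:third}
\sigma^{-3}\sum_{h\in\Se}h^3\,\E|\xi_h-\E\xi_h|^3
\ll\frac{L^{m-1}}{(\sigma r)^3}\to0
\end{equation}
by Lemma~\ref{lem:count}. So the integral tends to
$\int_{-\infty}^\infty e^{-2\pi^2t^2}\,dt=1/\sqrt{2\pi}$.
\end{proof}

\section{The Number of Representations}\label{sec:number}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:two}]
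By~\eqref{eq:identity} and Lemma~\ref{lem:local},
\[
\log P(n)=\min_{t>0}\bigl(nt+f(t)\bigr)-\log\sigma+\Oh(1).
\]
Define $\lambda>0$ by $\lambda^{m-1}e^\lambda=n$. Then~\eqref{eq:orders} shows
that $L=\lambda+\Oh(1)$ and $\sigma\asymp\lambda^{(m-1)/2}e^\lambda$. The
minimum is attained at $t=r$, so we may restrict it to $t=xe^{-\lambda}$, where
$x$ lies in a fixed compact subinterval of $(0,\infty)$ containing $\kappa m$.
Uniformly for such $x$, Lemma~\ref{lem:mellin} gives
\[
nt+f(t)=\kappa\lambda^m+\bigl(x+\kappa m(\beta-\log x)\bigr)\lambda^{m-1}
+\Oh(\lambda^{m-2}).
\]
The coefficient of $\lambda^{m-1}$ is smallest at $x=\kappa m$, where it equals
$C_2=\kappa m(1+\beta-\log(\kappa m))$. Thus, for every $m\geq2$,
\begin{equation}\label{eq:unified}
\log P(n)=\kappa\lambda^m+C_2\lambda^{m-1}-\lambda-\frac{m-1}2\log\lambda
+\Oh(\lambda^{m-2}).
\end{equation}

It remains to express this in terms of $N=\log n$ and $\ell=\log\log n$.
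Iterating $\lambda=N-(m-1)\log\lambda$, we find
\[
\lambda=N-(m-1)\ell+(m-1)^2\ell/N+\Oh(\ell^2/N^2).
\]
If $m\geq3$, then
\[
\lambda^m=N^m-m(m-1)N^{m-1}\ell+\binom m2(m-1)^2N^{m-2}\ell^2+\Oh(N^{m-2}\ell)
\]
and $\lambda^{m-1}=N^{m-1}+\Oh(N^{m-2}\ell)$, while the other terms
of~\eqref{eq:unified} are $\Oh(N^{m-2})$. This is Theorem~\ref{thm:general}.
If $m=2$, then $\lambda^2=(N-\ell)^2+2\ell+o(1)$, and~\eqref{eq:unified} becomes
\[
\log P(n)=\kappa(N-\ell)^2+(C_2-1)N+\bigl(\tfrac12+2\kappa-C_2\bigr)\ell+\Oh(1).
\]
The coefficients of $N$ and $\ell$ are $K_1$ and $K_0$, which proves
Theorem~\ref{thm:two}.
\end{proof}

\section{Sum of Digits, Hamming Weight, Occurrences of a Digit}
\label{sec:parameters}

Conditioned on $X=n$, the digits $\xi_h$ form a uniformly random representation
of $n$. We show that this conditioning hardly affects
\[
T=\sum_{h\in\Se,\ h\leq n}w(\xi_h).
\]

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
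Put $w_h=w(\xi_h)-\E w(\xi_h)$, $U=T-\E T=\sum_{h\leq n}w_h$ and $s^2=\Var T$.
Comparing the lattice points in a simplex with its volume gives
\[
|\Se\cap[1,x]|=\frac{\kappa}{\log d}(\log x)^m+\Oh\bigl((\log x)^{m-1}\bigr).
\]
As $L=\log n+\Oh(\log L)$, there are $\Oh(L^{m-1}\log L)$ positions between
$1/r$ and $n$. For $h\leq1/r$ we have $\Prob(\xi_h=a)=1/d+\Oh(hr)$, and these
errors add up to $\Oh(L^{m-1})$ by Lemma~\ref{lem:count}. Therefore $\E T$ and
$s^2$ satisfy the formulas of the theorem, and $s^2\asymp L^m$.

For the limit law, fix a real $\theta$ and write
\begin{equation}\label{eq:joint}
\sigma\,\Prob(X=n)\,\E\bigl(\ee(\theta U/s)\mid X=n\bigr)
=\int_{-\sigma/2}^{\sigma/2}\E\,\ee(\theta U/s+tY)\,dt.
\end{equation}
Let $y=t/\sigma$ and $\varepsilon=\theta(w(1)-w(0))/s$. We
apply~\eqref{eq:factor} to the $\Oh(s^2)$ positions $h\leq1/r$ and use
$\dni{hy+\varepsilon}^2\geq\frac12\dni{hy}^2-\varepsilon^2$. This bounds the
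integrand by $\Oh(e^{-c\Sigma(y)/2})$, so we may pass to the limit as in
Lemma~\ref{lem:local}. The covariance of $U$ and $X$ is
$\sum_{h\leq n}h\,\E(w_h\xi_h)\ll n$, and $n/(s\sigma)\asymp L^{-1/2}$. Hence
the variance of $\theta U/s+tY$ tends to $\theta^2+t^2$. Lyapunov's condition
follows from~\eqref{eq:third} and $\sum_{h\leq n}\E|w_h/s|^3\ll1/s$. So the
integrand in~\eqref{eq:joint} tends to $e^{-2\pi^2(\theta^2+t^2)}$, and
\[
\E\bigl(\ee(\theta U/s)\mid X=n\bigr)\to e^{-2\pi^2\theta^2}.
\]
Thus the conditional law of $U/s$ tends to the standard Gaussian law.

For the moments, let $V_h$ be $w_h$ or $w_h^2-\E w_h^2$. Since $V_h$ is bounded
and centred,
\[
\sum_{h\leq n}\bigl|\E\bigl(V_h\,\ee(hy\xi_h)\bigr)\bigr|
=\sum_{h\leq n}\bigl|\E\bigl(V_h(\ee(hy\xi_h)-1)\bigr)\bigr|
\ll A(y):=\min(L^m,n|y|).
\]
Expand $U=\sum w_h$ and
$U^2-s^2=\sum(w_h^2-\E w_h^2)+\sum_{h\neq h'}w_hw_{h'}$, and use independence.
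Omitting one or two of the factors~\eqref{eq:factor} costs only a constant, so
\[
\bigl|\E\bigl(U\ee(yX)\bigr)\bigr|\ll A(y)e^{-c\Sigma(y)},\qquad
\bigl|\E\bigl((U^2-s^2)\ee(yX)\bigr)\bigr|
\ll\bigl(A(y)+A(y)^2\bigr)e^{-c\Sigma(y)}.
\]
For $k=1,2$, Lemma~\ref{lem:pointwise} and~\eqref{eq:tail} give
\[
\sigma\int_{-1/2}^{1/2}A(y)^ke^{-c\Sigma(y)}\,dy
\ll(n/\sigma)^k+L^{km}\sigma r^{1+\delta}\ll L^{k(m-1)/2}.
\]
By Fourier inversion and Lemma~\ref{lem:local}, we conclude that
$\E(U\mid X=n)=\Oh(L^{(m-1)/2})$ and $\E(U^2\mid X=n)=s^2+\Oh(L^{m-1})$. The
conditional mean and variance of $T$ are therefore $\E T+\Oh(L^{(m-1)/2})$ and
$s^2+\Oh(L^{m-1})$. These errors are within the stated bounds. They are also
$o(s)$ and $o(s^2)$, respectively, so the limit law holds with the exact mean
and variance as normalisation.
\end{proof}

\section{Conclusion}

The formula $P(n)\sim e^{nr+f(r)}/\sqrt{2\pi f''(r)}$ and the central limit
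theorems rest only on the elementary Lemmas~\ref{lem:count},
\ref{lem:pointwise} and~\ref{lem:mean} and on Lyapunov's theorem. In
particular, this part of the argument includes a proof of Birch's theorem. The
Mellin transform and Baker's theorem enter once, to evaluate $f$ on the
positive real axis. The outcome is the single formula~\eqref{eq:unified}, of
which Theorems~\ref{thm:general} and~\ref{thm:two} are expansions.

\end{document}
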